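\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[width=160mm,height=240mm,left=25mm,foot=10mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\def\crn{{\hbox{\rm cr}}}

\newenvironment{cproof}[1][Proof.]
{\noindent{\bf #1}\ }
{\hfill{\rule[0.0ex]{7pt}{7pt}}\par\bigskip}

\title{On the rotation bound for the crossing number of $K_{m,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The rotations at the $n$ vertices on one side of a drawing of $K_{m,n}$ give a lower bound on its number of crossings. This bound is the basis of Woodall's work on Zarankiewicz's conjecture and of the later semidefinite programming bounds. Now that the conjecture is a theorem, it is natural to ask whether rotations alone account for it. We show that they do so for all $m$ precisely when $n\le 6$, and that they fail even asymptotically: as $m,n\to\infty$, the rotation bound is at most $199/200$ of the crossing number.
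\end{abstract}

\section{Introduction and antisums of rotations}

Put $D_m=\lfloor m/2\rfloor\lfloor (m-1)/2\rfloor$ and $Z(m,n)=D_mD_n$. Zarankiewicz's conjecture that $\crn(K_{m,n})=Z(m,n)$ was recently proved by OpenAI \cite{oaB}, as was the Harary--Hill conjecture for complete graphs \cite{oaC}. Before then, the cases of the latter beyond $K_{10}$ had been attacked by computer searches through drawings, such as that of McQuillan, Pan, and Richter \cite{mpr} for $K_{13}$.

The new proofs work with signed intersections of edges. Much of the earlier work on $K_{m,n}$ works with something coarser, namely the cyclic order of the edges around each vertex. For complete graphs, Archdeacon conjectured that these cyclic orders alone force the Harary--Hill number; see Salazar \cite{salazar} for recent progress. Our subject is the corresponding question for $K_{m,n}$.

Throughout, $m\ge3$. A {\em rotation\/} is a cyclic order of $[m]=\{1,\dots,m\}$, and a {\em switch\/} exchanges two consecutive elements of a rotation. The {\em antidistance\/} $Q(\pi,\rho)$ is the least number of switches that turn $\pi$ into the reverse of $\rho$; it is symmetric in $\pi$ and $\rho$. The {\em antisum\/} of a list $\pi_1,\dots,\pi_n$ of rotations, with repetitions allowed, is $\sum_{i<j}Q(\pi_i,\pi_j)$. We write $A(m,n)$ for the least antisum of such a list.

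In a good drawing of $K_{m,n}$, the edges at two vertices with rotations $\pi$ and $\rho$ cross at least $Q(\pi,\rho)$ times \cite{kleitman,woodall}. Hence
$$
A(m,n)\le \crn(K_{m,n})\,.
$$
We call $A(m,n)$ the {\em rotation bound}. Woodall \cite{woodall} studied antisums in order to settle $K_{7,7}$ and $K_{7,9}$. De Klerk, Maharry, Pasechnik, Richter, and Salazar \cite{dmprs} bounded them from below by semidefinite programming with $m=7$. Their computation was carried to $m=9$ by de Klerk, Pasechnik, and Schrijver \cite{dps}, and to larger $m$ by Brosch and Polak \cite{bp}.

Our two theorems say how far the rotation bound can go.

\begin{theorem}\label{th:threshold}
The equality $A(m,n)=Z(m,n)$ holds for every $m$ if and only if $n\le 6$. Moreover, if $10$ divides $m$, then
$$
A(m,7)\le Z(m,7)-\frac{m^2}{20}\,.
$$
\end{theorem}

\begin{theorem}\label{th:gap}
If $10$ divides $m$ and $160$ divides $n$, then
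$$
A(m,n)\le Z(m,n)-\frac{m^2n^2}{3200}\,.
$$
Consequently, the limit $\gamma=\lim_{m,n\to\infty}A(m,n)/Z(m,n)$ exists and is at most $199/200$.
\end{theorem}

The positive half of Theorem \ref{th:threshold} strengthens Kleitman's theorem \cite{kleitman} that $\crn(K_{m,n})=Z(m,n)$ for $n\le6$, since it needs no drawing. The negative half already follows from an example with $m=5$. We recall that such a shortfall for $m=5$ was noticed by Woodall, and we claim no novelty for that case. A shortfall for one small $m$ leaves open the possibility that the bound becomes sharp as $m$ grows. Theorem \ref{th:gap} rules this out.

In particular, it caps the method of \cite{dmprs,dps,bp}. Let $q_m$ be the minimum of $\sum_{\pi,\rho}x_\pi x_\rho Q(\pi,\rho)$ over all probability distributions $x$ on the rotations of $[m]$. Those papers compute lower bounds on $q_m$, and a lower bound $\alpha$ yields the fraction $8\alpha/(m(m-1))$ of Zarankiewicz's value in the limit. For $m=9$ this fraction is $0.8594$ \cite{dps}.

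\begin{corollary}\label{co:sdp}
For every $m$, we have $8q_m/(m(m-1))\le 199/200$. Thus no lower bound on $q_m$, for any $m$, can give more than $99.5\%$ of Zarankiewicz's value by this method.
\end{corollary}

We begin with two elementary lemmas. The first is our only tool for bounding antidistances from above. If two words list the same set, then an {\em agreement\/} between them is a pair of elements that occurs in the same order in both.

\begin{lemma}\label{lm:split}
Suppose the rotations $\pi$ and $\rho$ can be written as words $PR$ and $P'R'$, where $P$ and $P'$ list the same set and $R$ may be empty. Then $Q(\pi,\rho)$ is at most the number of agreements between $P$ and $P'$ plus the number of agreements between $R$ and $R'$.
\end{lemma}

\begin{cproof}
Sort $P$ into the reverse of $P'$, and $R$ into the reverse of $R'$. This takes one switch for each agreement. The resulting cyclic order is the reverse of $P'R'$.
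\end{cproof}

Cutting $\pi$ into two nearly equal parts shows that $Q(\pi,\pi)\le D_m$. A list with $\lfloor n/2\rfloor$ copies of $\pi$ and $\lceil n/2\rceil$ copies of its reverse therefore shows that $A(m,n)\le Z(m,n)$.

\begin{lemma}\label{lm:count}
For $m,n\ge3$, the ratio $A(m,n)\big/\left(\binom m2\binom n2\right)$ is nondecreasing in each of $m$ and $n$.
\end{lemma}

\begin{cproof}
Delete each rotation of an optimal list in turn. Every pair of rotations survives $n-2$ of these deletions, so
\begin{equation}\label{eq:count}
(n-2)\,A(m,n)\ge n\,A(m,n-1)\,.
\end{equation}
For $m\ge4$, delete each element of $[m]$ in turn from all the rotations and from shortest sequences of switches between them. Every switch survives $m-2$ of these deletions, so $(m-2)A(m,n)\ge m\,A(m-1,n)$.
\end{cproof}

There are only two rotations of $[3]$, so $A(3,n)=Z(3,n)$, and then $A(4,n)=Z(4,n)$ by the last inequality. We will see that $A(5,7)<Z(5,7)$. With Theorem \ref{th:threshold}, this makes $(5,7)$ the unique minimal pair at which the rotation bound fails.

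\section{Five rotations}

In this section we prove that $A(m,n)=Z(m,n)$ for $n\le 6$. The real work is the case $n=5$. We assign to each element of $[m]$ a point of a fixed abelian group, and so reduce the problem to a quadratic inequality that does not involve $m$.

For a linear order $\lambda$ of $[m]$, put $z_\lambda(a,b)=\frac12$ if $a$ precedes $b$, and $z_\lambda(a,b)=-\frac12$ if $b$ precedes $a$. Write each rotation $\pi$ as a linear order in some fixed way, so that $z_\pi$ is defined.

\begin{lemma}\label{lm:wind}
For any two rotations $\pi$ and $\rho$, there is a function $k:[m]\to\ZZ$ such that
$$
\sum_{a<b}\big|z_\pi(a,b)+z_\rho(a,b)+k(a)-k(b)\big|\le Q(\pi,\rho)\,.
$$
\end{lemma}

\begin{cproof}
To a linear order $\lambda$ and a function $h:[m]\to\ZZ$ associate
$$
w(a,b)=z_\lambda(a,b)+h(a)-h(b)\,.
$$
Moving the first element $a$ of $\lambda$ to the end, while adding 1 to $h(a)$, leaves $w$ unchanged. So we may move the starting point of the cyclic order freely. In particular, each switch can be carried out on two elements that are consecutive in $\lambda$. It then changes $w$ on a single pair, by 1.

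Start with $\lambda=\pi$ and $h=0$. After $Q(\pi,\rho)$ switches and a final change of starting point, $\lambda$ is the reverse of the linear order $\rho$, and $w(a,b)=-z_\rho(a,b)+h(a)-h(b)$. Comparing the first and last values of $w$ gives the result with $k=-h$.
\end{cproof}

Let $E$ be the edge set of the complete graph on $\{1,\dots,5\}$. We identify a set of edges with its indicator vector in $\ZZ^E$, and the {\em length\/} of a vector is the sum of the absolute values of its entries. Let $L$ be the subgroup of $\ZZ^E$ generated by the five stars, and put $\Lambda=\ZZ^E/L$. For $\alpha\in\Lambda$, let $\|\alpha\|$ be the least length of a vector representing $\alpha$. This satisfies the triangle inequality.

Let $\omega\in\Lambda$ be the class of the all-ones vector. Its representatives are the vectors $(z_i+z_j)_{ij\in E}$ with every $z_i\in\ZZ+\frac12$. The five stars add up to twice the all-ones vector, so $\omega=-\omega$. Define
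$$
f(\alpha)=\|\alpha+\omega\|\,,
$$
so that $f(-\alpha)=f(\alpha)$. A star has four edges, so all representatives of a class have coordinate sums of the same parity. We call this the {\em parity\/} of the class. As $\omega$ is even, $f(\alpha)$ has the parity of $\alpha$.

Given rotations $\pi_1,\dots,\pi_5$, let $k_{ij}$ be the function that Lemma \ref{lm:wind} provides for $\pi_i$ and $\pi_j$. For $a\in[m]$, let $\kappa(a)$ be the class of $(k_{ij}(a))_{ij\in E}$. For fixed $a$ and $b$, the vector with entries $z_{\pi_i}(a,b)+z_{\pi_j}(a,b)+k_{ij}(a)-k_{ij}(b)$ represents $\omega+\kappa(a)-\kappa(b)$. Therefore
\begin{equation}\label{eq:reduce}
\sum_{i<j}Q(\pi_i,\pi_j)\ge\sum_{a<b}f\big(\kappa(a)-\kappa(b)\big)\,.
\end{equation}

We need to know the short vectors in $\omega$ and in $L$.

\begin{lemma}\label{lm:short}
\begin{enumerate}
\item\label{it:omega} We have $f(0)=\|\omega\|=4$. The representatives of $\omega$ of length $4$ are the vectors $\pm(T-e)$, where $T$ is a triangle and $e$ is the edge disjoint from $T$.
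\item\label{it:star} Up to sign, the stars are the only nonzero vectors of $L$ of length at most $4$.
\end{enumerate}
\end{lemma}

\begin{cproof}
For (\ref{it:omega}), the entries of $(z_i+z_j)$ on a triangle add up to twice a sum of three elements of $\ZZ+\frac12$, which is odd. So the zero entries form a triangle-free graph on five vertices. Such a graph has at most six edges, and has six only if it is $K_{2,3}$. Thus the length is at least 4. If it is exactly 4, then $z_i=c$ on three vertices and $z_i=-c$ on the other two, and the length $8|c|$ forces $c=\pm\frac12$.

For (\ref{it:star}), consider a vector $(x_i+x_j)$ of length at most 4, with every $x_i\in\ZZ$. If all the $x_i$ have the same parity, then all entries are even, so at least eight of them vanish. These eight edges form a connected graph that is not bipartite, so every $x_i$ is 0. Otherwise the odd entries form a cut. This cut has at most four edges, so it is the star at some vertex $i$, and the other six entries vanish. Hence $x_j=0$ for $j\ne i$, and $x_i=\pm1$.
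\end{cproof}

Call a finite set $S\subseteq\Lambda$ {\em tame\/} if $f(\alpha-\beta)=2$ whenever $\alpha$ and $\beta$ are distinct elements of $S$ of the same parity. Let $H(S)$ be the graph on $S$ in which $\alpha$ and $\beta$ are adjacent when $f(\alpha-\beta)=1$. It is bipartite, with the two parity classes as its parts.

\begin{lemma}\label{lm:tame}
If $S$ is tame, then $H(S)$ has maximum degree at most $4$, and any two of its vertices have at most two common neighbours.
\end{lemma}

\begin{cproof}
A {\em signed edge\/} is a vector $\pm e$ with $e\in E$. Every neighbour of $\alpha$ has the form $\alpha+\omega+\eps$, with $\eps$ a signed edge. We first show the following.
\begin{itemize}
\item[$(*)$] If $\eps$ and $\eps'$ are signed edges with $f(\eps-\eps')=2$, then their edges are distinct, and their signs are equal exactly when these edges are disjoint.
\end{itemize}
Indeed, there is a vector $w$ of length 2 such that $w-(\eps-\eps')$ represents $\omega$. By Lemma \ref{lm:short}(\ref{it:omega}), this representative is $\pm(T-e)$ and no cancellation occurs in forming it. So $\eps-\eps'$ consists of two of the four nonzero entries of $T-e$ or of $e-T$. Either both are in $T$, so that they share a vertex and have the same sign, or one of them is $e$, so that they are disjoint and have opposite signs. This is $(*)$.

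Two neighbours $\alpha+\omega+\eps$ and $\alpha+\omega+\eps'$ of $\alpha$ have the same parity, so $(*)$ applies to $\eps$ and $\eps'$. Among five vertices there are at most two pairwise disjoint edges. Thus $\alpha$ has at most two neighbours of each sign, and at most four in all.

Now suppose distinct vertices $\alpha$ and $\alpha'$ have three common neighbours
$$
\alpha+\omega+\eps_r=\alpha'+\omega+\eps_r'\qquad(r=1,2,3)\,.
$$
Each vector $v_r=\eps_r-\eps_r'$ represents $\alpha'-\alpha$, and $f(\alpha'-\alpha)=2$. By $(*)$, $v_r$ is the sum of two signed edges on different edges, and one of these two is $\eps_r$. Since $\eps_1,\eps_2,\eps_3$ are distinct, the $v_r$ are not all equal.

By Lemma \ref{lm:short}(\ref{it:star}), any two unequal $v_r$ differ by plus or minus a star. So two of the $v_r$ are $e_1+e_2$ and $-e_3-e_4$, where $e_1,\dots,e_4$ form a star. As this is the only star containing $e_1$ and $e_2$, the remaining $v_r$ is one of the same two vectors. Hence $\eps_1,\eps_2,\eps_3$ all lie in $\{e_1,e_2,-e_3,-e_4\}$. Two of them have the same sign and share a vertex. This contradicts $(*)$ for the corresponding two neighbours of $\alpha$.
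\end{cproof}

These two properties are enough for the inequality we want.

\begin{lemma}\label{lm:graph}
Let $H$ be a bipartite graph with parts $U$ and $V$ and with maximum degree at most $4$, in which any two vertices have at most two common neighbours. For $u\in U$ and $v\in V$, put $M_{uv}=1$ if $uv$ is an edge and $M_{uv}=-1$ otherwise. Then, for all nonnegative vertex weights $x$,
$$
\sum_{u\in U,\,v\in V}M_{uv}x_ux_v\le\sum_{w\in U\cup V}x_w^2\,.
$$
\end{lemma}

\begin{cproof}
Let $\lambda$ be the maximum of $2\sum M_{uv}x_ux_v$ over nonnegative unit vectors, and let $x$ attain it. Suppose that $\lambda>2$. The hypotheses survive the deletion of vertices, so we may assume that every weight is positive. Then
$$
\lambda x_u=\sum_{v\in V} M_{uv}x_v\quad(u\in U)\,,\qquad\qquad \lambda x_v=\sum_{u\in U}M_{uv}x_u\quad(v\in V)\,.
$$
We write $x(W)$ for the total weight of a set $W$.

Let $u$ be a vertex of largest weight; by symmetry, $u\in U$. Let $N$ be its neighbourhood, $d=|N|$, and $y=x(V\setminus N)$. For $u'\in U\setminus\{u\}$, let $c(u')\le2$ be the number of neighbours of $u'$ in $N$. Since $\lambda x_u=x(N)-y$, we have
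\begin{equation}\label{eq:eigen}
\lambda^2x_u=d\,x_u+\sum_{u'\in U\setminus\{u\}}\big(2c(u')-d\big)x_{u'}-\lambda y\,.
\end{equation}
Let $W$ be the set of those $u'$ with $c(u')=2$. Two vertices of $N$ have at most one common neighbour other than $u$. So different members of $W$ have different pairs of neighbours in $N$, and $|W|\le\binom d2$. We show that the right side of (\ref{eq:eigen}) is at most $4x_u$, contradicting $\lambda>2$.

If $d=0$ or $d=4$, then the sum in (\ref{eq:eigen}) has no positive term. If $d=1$, it has at most three positive terms, each at most $x_u$. If $d=2$, it has at most one positive term, which is at most $2x_u$. In each of these cases we are done.

Let $d=3$. Now the right side of (\ref{eq:eigen}) is at most $3x_u+x(W)-\lambda y$, which settles the case $|W|\le1$. If $|W|=2$, then the two members of $W$ have one common neighbour $v$ in $N$. Adding their equations gives $\lambda x(W)\le 2x_v+2y$, so
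$$
3x_u+x(W)-\lambda y\le\Big(3+\frac2\lambda\Big)x_u+\Big(\frac2\lambda-\lambda\Big)y\le4x_u\,.
$$
If $|W|=3$, then adding the three equations gives $\lambda x(W)\le x(N)+3y=\lambda x_u+4y$, so
$$
3x_u+x(W)-\lambda y\le4x_u+\Big(\frac4\lambda-\lambda\Big)y\le4x_u\,.
$$
\end{cproof}

The next proof removes antipodal pairs, as Kleitman does \cite{kleitman}, and shifts weight between two points, as Motzkin and Straus do \cite{ms}.

\begin{lemma}\label{lm:copos}
For every nonnegative function $x$ on $\Lambda$ with finite support,
$$
\sum_{\alpha,\beta\in\Lambda}x_\alpha x_\beta f(\alpha-\beta)\ge2\Big(\sum_{\alpha\in\Lambda} x_\alpha\Big)^2\,.
$$
\end{lemma}

\begin{cproof}
Put $g(x,x')=\sum_{\alpha,\beta}x_\alpha x'_\beta\,(f(\alpha-\beta)-2)$, and let $\delta_\alpha$ be the indicator function of $\alpha$. Suppose that $g(x,x)<0$, and choose such an $x$ whose support $S$ is as small as possible. Let $\alpha$ and $\beta$ be distinct elements of $S$.

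Suppose $f(\alpha-\beta)\ge4$. Along the line $x+t(\delta_\alpha-\delta_\beta)$, the quadratic form $g$ has leading coefficient $8-2f(\alpha-\beta)\le0$, so it is concave. We can therefore move all the weight from one of $\alpha,\beta$ to the other without increasing $g$. This contradicts the choice of $S$.

Suppose $f(\alpha-\beta)=0$, so that $\beta=\alpha+\omega$. Put $p=\delta_\alpha+\delta_\beta$. Then $g(p,p)=0$, and for every $\eta\in\Lambda$,
$$
g(p,\delta_\eta)=\|\alpha-\eta+\omega\|+\|\alpha-\eta\|-4\ge\|\omega\|-4=0\,.
$$
Write $x=x'+tp$ with $t=\min(x_\alpha,x_\beta)$. Then $x'$ is nonnegative, has smaller support, and satisfies $g(x',x')\le g(x,x)$. This is again a contradiction.

It follows that $S$ is tame. Let $U$ and $V$ be its parity classes, and define $M$ from $H(S)$ as in Lemma \ref{lm:graph}. For $u\in U$ and $v\in V$, the number $f(u-v)$ is odd, so $f(u-v)-2\ge-M_{uv}$. By Lemmas \ref{lm:tame} and \ref{lm:graph},
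$$
g(x,x)\ge2\sum_{\alpha\in S}x_\alpha^2-2\sum_{u\in U,\,v\in V}M_{uv}x_ux_v\ge0\,,
$$
a final contradiction.
\end{cproof}

\begin{theorem}\label{th:six}
If $n\le6$, then $A(m,n)=Z(m,n)$.
\end{theorem}

\begin{cproof}
Only the lower bound needs proof, and it is trivial for $n\le2$.

For $n=3$, add the three inequalities from Lemma \ref{lm:wind}, and put $h=k_{12}+k_{13}+k_{23}$. The three integers belonging to a pair $a,b$ add up to a number congruent to $1+h(a)-h(b)$ modulo 2. So every pair with $h(a)\equiv h(b)\pmod 2$ contributes at least 1. There are at least $D_m$ such pairs, which gives $A(m,3)\ge D_m$.

For $n=5$, let $F$ be the right side of (\ref{eq:reduce}). Apply Lemma \ref{lm:copos} with $x_\alpha$ equal to the number of $a\in[m]$ for which $\kappa(a)=\alpha$. This gives $4m+2F\ge2m^2$, that is, $F\ge m^2-2m$. For even $m$ this is $4D_m$. For odd $m$, suppose that $r$ of the classes $\kappa(a)$ are odd. Then $F\equiv r(m-r)\equiv0\pmod 2$, while $m^2-2m$ is odd. Hence $F\ge(m-1)^2=4D_m$. In both cases $A(m,5)\ge Z(m,5)$.

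The cases $n=4$ and $n=6$ follow from these by (\ref{eq:count}).
\end{cproof}

\section{Rotations with small antisum}

We now construct the lists that beat Zarankiewicz's number. Let $m=5s$, and divide $1,2,\dots,m$ into five consecutive {\em blocks\/} $B_1,\dots,B_5$ of size $s$, with indices read modulo 5. In each of our rotations every block is an interval, listed either {\em forward\/} (increasing) or {\em backward\/} (decreasing). There are six types.
\begin{itemize}
\item The rotation of {\em type $0$} is $B_5B_4B_3B_2B_1$, with all five blocks backward.
\item For $1\le i\le5$, a rotation of {\em type $i$} is $B_{i+1}B_iB_{i+2}B_{i+3}B_{i+4}$, with the last three blocks forward. Each of $B_i$ and $B_{i+1}$ may have either direction.
\end{itemize}

\begin{lemma}\label{lm:table}
Let $\pi$ and $\rho$ have types $i$ and $j$, and let $h$ be the number of blocks that have the same direction in both. Then
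\begin{equation}\label{eq:table}
Q(\pi,\rho)\le c\,s^2+h\binom s2-d\left\lfloor\frac{s^2}4\right\rfloor,
\end{equation}
where $c$ and $d$ are given by Table \ref{tbl:cd}.
\end{lemma}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
types & $c$ & $d$\\ \hline
$i=j$ & 4 & 1\\
exactly one of $i,j$ is $0$ & 1 & 0\\
$i,j\ne0$ and $j-i\equiv\pm1\pmod 5$ & 2 & 0\\
$i,j\ne0$ and $j-i\equiv\pm2\pmod 5$ & 2 & 1\\ \hline
\end{tabular}
\caption{The coefficients in Lemma \ref{lm:table}}
\label{tbl:cd}
\end{table}

\begin{cproof}
In each case we apply Lemma \ref{lm:split}, using $|$ to mark the division into two words. When $d=0$, no block is divided, and there are $h\binom s2$ agreements inside blocks. When $d=1$, we divide one block $B$, having the same direction in both rotations, into a first part $B'$ and a second part $B''$ of sizes $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$. This removes $\lfloor s^2/4\rfloor$ of the agreements inside blocks. It remains to count the agreements between different blocks.

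If $i=j$, the blocks come in the same order in both rotations. Divide the third block in that order, as the types are displayed above. Each word consists of two whole blocks and one part of the divided block. The count is $2s^2+2s(|B'|+|B''|)=4s^2$.

If $j=0\ne i$, use the single words
$$
B_{i+1}B_iB_{i+2}B_{i+3}B_{i+4}\qquad\text{and}\qquad B_{i+4}B_{i+3}B_{i+2}B_{i+1}B_i\,.
$$
Only the blocks $B_{i+1}$ and $B_i$ occur in the same order, so the count is $s^2$.

If $i,j\ne0$ and $j\equiv i+1$, use
$$
B_{i+1}B_iB_{i+2}\mid B_{i+3}B_{i+4}\qquad\text{and}\qquad B_iB_{i+2}B_{i+1}\mid B_{i+3}B_{i+4}\,.
$$
The pairs of blocks in the same order are $B_i,B_{i+2}$ and $B_{i+3},B_{i+4}$, so the count is $2s^2$.

If $i,j\ne0$ and $j\equiv i+2$, then $B=B_{i+4}$ is forward in both rotations. Use
$$
B''B_{i+1}B_i\mid B_{i+2}B_{i+3}B'\qquad\text{and}\qquad B''B_iB_{i+1}\mid B_{i+3}B_{i+2}B'\,.
$$
Every agreement between different blocks involves $B'$ or $B''$, so the count is $2s(|B'|+|B''|)=2s^2$.

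The remaining cases follow by exchanging $\pi$ and $\rho$.
\end{cproof}

When $s$ is even, we have
\begin{equation}\label{eq:Dm}
D_m=\frac{25s^2}4-\frac{5s}2\,,
\end{equation}
and this is exactly the right side of (\ref{eq:table}) for $\pi=\rho$.

\bigskip

\begin{cproof}[Proof of Theorem \ref{th:threshold}.]
Theorem \ref{th:six} covers $n\le6$.

For $n\ge7$, first take $s=1$, so that (\ref{eq:table}) reads $Q\le c$. A list with $p$ rotations of type 0 and one of each other type has antisum at most $4\binom p2+5p+20$. For $p=2$ this is $34$, while $Z(5,7)=36$. For $p=3$ it is $47$, while $Z(5,8)=48$.

Let $\iota$ be the rotation $12345$. Its reverse $\bar\iota$ is the rotation of type 0. By Lemma \ref{lm:split}, $Q(\iota,\rho)\le3$ for each $\rho$ of type $1,\dots,5$. Hence $Q(\iota,\rho)+Q(\bar\iota,\rho)\le4$ whenever $\rho$ is $\iota$ or has one of the six types. Appending both $\iota$ and $\bar\iota$ to a list of $n$ such rotations therefore raises the antisum by at most $4n=Z(5,n+2)-Z(5,n)$. It follows that $A(5,n)<Z(5,n)$ for every $n\ge7$.

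Now let $s$ be even. Take two rotations of type 0 and, for each $i=1,\dots,5$, the rotation of type $i$ in which $B_i$ is backward and $B_{i+1}$ is forward. Each block is backward in three of these seven rotations and forward in four. Summing over the 21 pairs, we get
$$
\sum c=34\,,\qquad \sum h=5\left(\binom32+\binom42\right)=45\,,\qquad\sum d=1+5=6\,.
$$
By (\ref{eq:table}) and (\ref{eq:Dm}), the antisum is at most
$$
34s^2+45\binom s2-\frac{6s^2}4=9D_m-\frac{5s^2}4=Z(m,7)-\frac{m^2}{20}\,.
$$
\end{cproof}

\begin{cproof}[Proof of Theorem \ref{th:gap}.]
Let $s$ be even and $n=160r$. Take $50r$ rotations of type 0. For each $i=1,\dots,5$, take $22r$ rotations of type $i$: in $15r$ of them $B_i$ and $B_{i+1}$ are both backward, and in the other $7r$ they are both forward. Each block is then backward in $50r+2\cdot15r=80r$ rotations, exactly half of the list.

We add up the right side of (\ref{eq:table}) over all $n^2$ ordered pairs of positions in the list, including those on the diagonal. The number of pairs of equal type is $(50^2+5\cdot22^2)r^2=4920r^2$. The number with exactly one member of type 0 is $2\cdot50\cdot110r^2=11000r^2$. Each of the last two rows of Table \ref{tbl:cd} accounts for $10\cdot22^2r^2=4840r^2$ pairs. Thus
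\begin{align*}
\sum c&=(4\cdot4920+11000+2\cdot9680)\,r^2=50040r^2\,,\\
\sum h&=5\cdot2\cdot80^2r^2=64000r^2\,,\\
\sum d&=(4920+4840)\,r^2=9760r^2\,.
\end{align*}
By (\ref{eq:Dm}), the total is
$$
\big(50040s^2+32000(s^2-s)-2440s^2\big)r^2=(79600s^2-32000s)r^2=\frac{n^2}2D_m-400s^2r^2\,.
$$
The diagonal contributes exactly $nD_m$ to this total. Subtracting it and halving, we find that the antisum is at most
$$
\Big(\frac{n^2}4-\frac n2\Big)D_m-200s^2r^2=Z(m,n)-\frac{m^2n^2}{3200}\,.
$$

By Lemma \ref{lm:count}, the bounded ratio $A(m,n)\big/\left(\binom m2\binom n2\right)$ converges to its supremum as $m,n\to\infty$. Since $Z(m,n)\sim\frac14\binom m2\binom n2\sim m^2n^2/16$, the limit $\gamma$ exists, and the inequality just proved gives $\gamma\le1-16/3200=199/200$.
\end{cproof}

\begin{cproof}[Proof of Corollary \ref{co:sdp}.]
The last paragraph shows that $A(m,n)\le\frac\gamma4\binom m2\binom n2$ for all $m,n\ge3$. Let $x$ be the distribution of a uniformly chosen member of an optimal list of $n$ rotations. Then
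$$
q_m\le\frac{2A(m,n)+nD_m}{n^2}\,.
$$
Letting $n\to\infty$ gives $q_m\le\frac\gamma4\binom m2$, that is, $8q_m/(m(m-1))\le\gamma$.
\end{cproof}

\section{Comments}

These results determine no new crossing number. They show that Zarankiewicz's formula is not a statement about antidistances, even asymptotically. Any proof of it must use something more, as the proof in \cite{oaB} does. Corollary \ref{co:sdp} concerns only bounds that pass through $q_m$, and we make no claim about flag algebra computations such as those in \cite{blp}.

The proof of Corollary \ref{co:sdp} and the computation in \cite{dps} together give
$$
0.8594\le\gamma\le0.995\,.
$$
We do not know the value of $\gamma$, and we have no reason to think that five blocks are best.

Finally, we have not settled Archdeacon's conjecture. It asserts that, for any choice of cyclic orders at the vertices of $K_n$, the number of 4-sets whose induced cyclic orders are not those of a plane $K_4$ is at least the Harary--Hill number. There is a direct route to it through antisums. For an edge $uv$, read the cyclic order at $u$ starting after $v$, read the one at $v$ starting after $u$, and count the agreements between these two words. Summed over all edges, this counts each planar 4-set zero times and every other 4-set three or four times. Applying Lemma \ref{lm:split} and averaging over the bisections of the vertex set then gives at least $(\gamma-o(1))n^4/64$ non-planar 4-sets. Had $\gamma$ been 1, this would have proved the conjecture asymptotically. By Theorem \ref{th:gap}, a proof will have to use more of the structure of $K_n$.

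\end{document}
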